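\documentclass[reqno,12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ubq}{The Ubiquity Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\minor}{\preccurlyeq}
\newcommand{\lto}{\rightsquigarrow}

\title{Ubiquity of uncountable graphs of finite tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph $G$ is \emph{ubiquitous} if a graph with $n$ disjoint $G$-minors for each $n\in\N$ always has infinitely many. Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen set out to show that connected graphs of finite tree-width are ubiquitous, and proved this for the locally finite ones.

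We prove it for all those with fewer than $\aleph_\omega$ vertices. For host graphs without a subdivided infinite clique, we prove it with no restriction on the size of $G$. The uncountable case rests on a partition theorem for self-minors, which controls the infinite sets of host vertices that uncountably many parts of a minor may be forced to share.
\end{abstract}

\maketitle

\section{Introduction}

Write $\minor$ for the minor relation and $\alpha G$ for the union of $\alpha$ disjoint copies of $G$. A graph $G$ is \emph{ubiquitous} if every graph $\Gamma$ with $nG\minor\Gamma$ for all $n\in\N$ satisfies $\aleph_0G\minor\Gamma$. The first infinite example, due to Halin~\cite{Halin}, is the ray. Andreae~\cite{A02} turned an antichain of uncountable graphs into a graph that is not ubiquitous, and proposed the following.

\begin{ubq}
All connected locally finite graphs are ubiquitous.
\end{ubq}

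Carmesin~\cite{Carmesin} showed that connectedness is needed here, even for graphs of finite tree-width.

Andreae's example ties ubiquity to well-quasi-ordering. By a theorem of Thomas~\cite{Thomas}, graphs of bounded tree-width are well-quasi-ordered whatever their size. Accordingly, Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen began their series \cite{I,II,III} with the declared aim of proving ubiquity for all graphs of bounded tree-width \cite[Section~1]{I}. Extending work of Andreae~\cite{A13}, they reached the following result.

\begin{theorem}[Bowler et al.\ \cite{III}]\label{t:old}
Connected locally finite graphs of finite tree-width are ubiquitous.
\end{theorem}

They close \cite{III} with the hope of treating countable graphs in a sequel, and note that larger graphs bring additional difficulties. Our main result overcomes these difficulties below the first singular cardinal.

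\begin{theorem}\label{t:main}
Every connected graph of finite tree-width with fewer than $\aleph_\omega$ vertices is ubiquitous.
\end{theorem}

The bound on the size is used for only one kind of host graph.

\begin{theorem}\label{t:hosts}
Let $G$ be a connected graph of finite tree-width and of any cardinality, and let $\Gamma$ be a graph containing no subdivision of $K_{\aleph_0}$. If $nG\minor\Gamma$ for all $n\in\N$, then $\aleph_0G\minor\Gamma$.
\end{theorem}

We do not settle the Ubiquity Conjecture, and we have not been able to remove the bound $\aleph_\omega$ from Theorem~\ref{t:main}. Section~\ref{s:outlook} describes the obstacle. The proofs assume neither Theorem~\ref{t:old} nor a countable version of it, and they do not use the classification of thick ends from~\cite{II}.

The closest earlier results on uncountable graphs concern other containment relations. All trees are ubiquitous as topological minors~\cite{I}, and Krill~\cite{Krill} proved that graphs without long paths are ubiquitous as subgraphs. For these relations a vertex of $G$ is represented by a single vertex of $\Gamma$. For minors it is not, and this is the source of the new difficulty. Our tool against it, Theorem~\ref{t:avoid}, is akin to Laver's finite partition bounds for order types~\cite{Laver}. Its proof combines the index pattern of Rado's order~\cite{Rado} with the methods of Nash-Williams \cite{NW65,NW68}, Robertson and Seymour~\cite{RS} and Thomas~\cite{Thomas}.

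\section{Proof sketch}

As in \cite{I}, we may assume that the $G$-minors in $\Gamma$ accumulate at one end $\epsilon$. Well-quasi-ordering splits $G$ into a countable part and countably many \emph{gadgets}. A gadget is an uncountable and highly redundant family of components attached to one finite set. Along the countable part, $G$ is assembled from self-similar pieces, much as in the extensive tree-decompositions of~\cite{III}.

Suppose first that no vertex dominates $\epsilon$. Then every gadget can be cut off from $\epsilon$ by a finite set, and we follow the plan of~\cite{III}. We grow finitely many partial minors, each equipped with rays to $\epsilon$, by rerouting these rays onto fresh minors. A vertex of infinite degree may need several rays, but Theorem~\ref{t:avoid} bounds their number. Ramsey's theorem controls which ray is rerouted to which.

If infinitely many vertices dominate $\epsilon$, then connecting things is easy, and the problem is to make the gadgets disjoint. Consider the graph consisting of a vertex $s$ and $\aleph_1$ further vertices, each joined to $s$ by infinitely many paths of length two. It is a minor of the graph obtained from $K_{\aleph_0,\aleph_1}$ by subdividing each edge once, but the branch set of $s$ must contain infinitely many vertices of the countable side. So an uncountable gadget can be destroyed by the deletion of a countable set, and we cannot simply build a countable skeleton and attach the gadgets afterwards.

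Instead, a transfinite recursion makes the gadgets disjoint except at certain vertices, called \emph{pins}, in such a way that each edge depends on boundedly many pins. We colour every edge by the competing gadgets that contain its pins. Theorem~\ref{t:avoid} provides a self-minor using boundedly many colours. Hence, among enough disjoint candidates for one gadget, some candidate can be avoided by all the gadgets that we still need.

Section~\ref{s:prelim} collects the background, and Section~\ref{s:avoid} proves the partition theorem. Section~\ref{s:pieces} decomposes $G$. Section~\ref{s:threads} finds the rays and Section~\ref{s:pins} the pins. The two cases are treated in Section~\ref{s:induction}.

\section{Preliminaries}\label{s:prelim}

Undefined notation is as in \cite{Diestel}. We let $0\in\N$.

\subsection{Models}
A \emph{model} $H$ of $G$ in $\Gamma$ consists of disjoint connected subgraphs $H(v)\subseteq\Gamma$ for $v\in V(G)$, the \emph{branch sets}, and for each edge $uv$ an $H(u)$--$H(v)$ edge \emph{representing} it. We also write $H$ for the union of all these, and $H(W)$ for the induced model of $G[W]$. A model of $F$ in $G$ composes with $H$ to give a model of $F$ in $H$.

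A \emph{rooted graph} has a finite tuple of distinct \emph{roots}, and its other vertices form its \emph{interior}. A model is \emph{rooted at} $(a_s)$ if the branch set of each root $s$ contains $a_s$. For rooted graphs, $P\minor Q$ means that $P$ has a model in $Q$ rooted at the roots of $Q$.

A \emph{submodel} of a model $H$ of a rooted graph $P$ is a model $H'\subseteq H$ of $P$ such that, for each root $s$, the set $H(s)$ meets $H'(s)$ and no other branch set of $H'$. If $P$ is attached to the rest of a larger graph only at its roots, then inside a model of that graph we may replace $H$ by $H'$, using the branch sets $H(s)\cup H'(s)$.

\subsection{Ends and rerouting}
Given an end $\epsilon$ of $\Gamma$ and a finite set $X\subseteq V(\Gamma)$, let $C(X)$ be the component of $\Gamma-X$ containing tails of the $\epsilon$-rays. A subgraph is \emph{bounded} if it avoids some $C(X)$. Finite unions of bounded subgraphs are bounded. A vertex $v$ \emph{dominates} $\epsilon$ if $v\in C(X)$ for all finite $X\not\ni v$. It then has a neighbour in every $C(X)$.

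\begin{lemma}[{\cite[Lemma 5.4]{I}}]\label{l:conc}
Let $G$ be connected, with $nG\minor\Gamma$ for all $n$ but $\aleph_0G\not\minor\Gamma$. Then $\Gamma$ has an end for which every $C(X)$ contains arbitrarily many disjoint models of $G$.
\end{lemma}

A \emph{bundle} is a finite tuple of disjoint $\epsilon$-rays. A \emph{rerouting} of a bundle $A$ \emph{after} $X$ is a bundle $A'$ such that each $A_i'$ has an initial segment in common with $A_i$ that contains all vertices of $X$ on either ray. It is \emph{onto} $B$ if each $A_i'$ has a tail in common with $B_i$.

\begin{lemma}[{\cite[Lemma 4.3]{I}}]\label{l:link}
If $A$ and $B$ are bundles of equal length and $X$ is finite, then $A$ has a rerouting after $X$ onto some permutation of $B$.
\end{lemma}

Write $A\sim B$ if $A$ has a rerouting onto $B$ after every finite set.

\begin{lemma}\label{l:classes}
The relation $\sim$ is an equivalence relation with finitely many classes of each length. For every bundle $A$ there is a finite $X$ such that all reroutings of $A$ after $X$ are equivalent to $A$.
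\end{lemma}

\begin{proof}
Reroutings can be concatenated, so $\sim$ is transitive. By Lemma~\ref{l:link} and the pigeonhole principle, any $A,B$ of equal length satisfy $B\sim A^\pi$ for some permutation $\pi$. If also $A\sim B$, then $A\sim A^\pi\sim A^{\pi^2}\sim\dots\sim A$, so $B\sim A$.

Choose $X$ such that $A$ has a rerouting after $X$ onto $A^\pi$ only if $A\sim A^\pi$. If $A'$ is a rerouting of $A$ after $X$ and $A'\sim A^\pi$, then $A$ has such a rerouting, so $A\sim A'$.
\end{proof}

\subsection{Tree-decompositions}
Our tree-decompositions $(T,(V_t))$ are rooted, with the root at the bottom of the tree order. Let $S_t$ be the intersection of $V_t$ with the part of the parent of $t$, and let $S_t=\emptyset$ at the root. Put $I_t=\bigcup_{u\ge t}V_u\setminus S_t$. The \emph{bough} $G_t$ is the graph on $I_t\cup S_t$ with all edges that meet $I_t$, rooted at $S_t$. A vertex or edge is \emph{introduced} at the lowest node whose part contains it.

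Nodes $t\le t'$ form a \emph{linked pair} if $|S_t|=|S_{t'}|\le|S_u|$ whenever $t\le u\le t'$. A \emph{linkage} for this pair is a set of $|S_t|$ disjoint $S_t$--$S_{t'}$ paths. These necessarily lie in $G_t-I_{t'}$.

\begin{lemma}\label{l:td}
A connected graph $G$ of finite tree-width has a tree-decomposition with parts of bounded size in which every linked pair has a linkage, and every $I_t$ is connected with neighbourhood $S_t$.
\end{lemma}

\begin{proof}
By K\v{r}\'{\i}\v{z} and Thomas~\cite{KT}, there is a tree-decomposition with parts of bounded size in which any two $k$-sets $Z\subseteq V_t$ and $Z'\subseteq V_{t'}$ are joined by $k$ disjoint paths, unless some part on the $t$--$t'$ path has fewer than $k$ vertices. Take as new nodes the pairs $(t,C)$, where $C$ is a component of $G[I_t]$, with parts $V_t\cap(C\cup N(C))$. The children of $(t,C)$ are the pairs $(t',C')$ with $t'$ a child of $t$ and $C'\subseteq C$. Then $I_{(t,C)}=C$ and $S_{(t,C)}=N(C)\subseteq V_t$, and the assertions follow.
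\end{proof}

\subsection{Well-quasi-orders}

\begin{theorem}[Thomas \cite{Thomas}]\label{t:thomas}
Fix $w\in\N$. Rooted graphs of tree-width at most $w$, of any cardinality and with a fixed number of roots, are well-quasi-ordered by $\minor$.
\end{theorem}

Let $\cC$ be a subset of a well-quasi-order, and let $\mu$ be an infinite cardinal. We call $\cC$ \emph{directed} if each of its finite subsets has infinitely many upper bounds in $\cC$. We call it \emph{$\mu$-directed} if $|\cC|$ has cofinality greater than $\mu$ and each subset of size at most $\mu$ has $|\cC|$ upper bounds in $\cC$.

\begin{lemma}\label{l:partition}
Every subset $\cC$ of a well-quasi-order has a partition into finitely many singletons and directed sets, and a partition into at most $\mu$ singletons and $\mu$-directed sets.
\end{lemma}

\begin{proof}
For the second statement, use induction on $|\cC|$ and then on the downward closure of $\cC$. The downsets of a well-quasi-order are well-founded under inclusion. If the cofinality of $|\cC|>1$ is at most $\mu$, split $\cC$ into at most $\mu$ smaller sets. Otherwise, if $\cC$ is not $\mu$-directed, some elements $c_i$ with $i<\mu$ have fewer than $|\cC|$ common upper bounds. Then $\cC$ is covered by the set of these bounds and the sets $\{c: c_i\not\minor c\}$, which have smaller downward closures. Make these sets disjoint and apply induction. The first statement is proved in the same way.
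\end{proof}

\section{Self-minors with few colours}\label{s:avoid}

\begin{definition}[Graded decomposition]
Let $F$ be a graph whose vertices carry labels from a finite set. Take a tree-decomposition of $F$ with parts of bounded size, and a non-decreasing function $\ell$ from its nodes to a finite set of integers, the \emph{levels}. Give each vertex the level of the node introducing it. The decomposition is \emph{graded} if every linked pair $t\le t'$ with $\ell(t)=\ell(t')$ has a linkage whose vertices have level at most $\ell(t)$. An edge is \emph{crossing} if its ends have different levels.
\end{definition}

Call $v\in S_t$ \emph{low} if its level is less than $\ell(t)$. Write $t\lto t'$ if $t\le t'$ is a linked pair of equal level and all low vertices of $S_t$ lie in $S_{t'}$. The linkage above then uses no crossing edge, since the low vertices are trivial paths. The relation $\lto$ is reflexive and transitive, and the nodes $t$ with $t\lto t'$ form a $\lto$-chain. Working upwards and concatenating linkages, we can therefore order the sets $S_t$ so that every pair $t\lto t'$ has an order-preserving linkage without crossing edges. We fix these orders and linkages.

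A \emph{match} from a node $p$ to a node $q$ of the same level is an isomorphism $F[V_p]\to F[V_q]$ that preserves labels and levels and maps $S_p$ onto $S_q$ in order. An \emph{embedding} assigns to each node $t$ two nodes $\check t\lto\hat t$ and a match $\iota_t$ from $t$ to $\hat t$, subject to the following. If $t$ is the root then so is $\check t$. The children $c$ of any node $t$ receive distinct children $\check c$ of $\hat t$, and $\iota_t$ maps $S_c$ onto $S_{\check c}$ in order.

An embedding defines a model of $F$ in $F$. The branch set of $v$ consists of the vertices $\iota_t(v)$ and the linkage paths between them. An edge $e$ introduced at $t$ is represented by $\iota_t(e)$, which is introduced at $\hat t$. A \emph{copy} of $F$ is a composite of finitely many such models. A copy uses crossing edges only to represent crossing edges.

\begin{theorem}\label{t:avoid}
For every graded decomposition of a graph $F$ and every $d\in\N$ there is an $r\in\N$ with the following property. Suppose that each crossing edge of a copy of $F$ carries at most $d$ colours from some finite set. Then this copy contains a copy whose edges carry fewer than $r$ colours in total.
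\end{theorem}

For an infinite set $M\subseteq\N$, let $[M]$ be the space of its infinite subsets $x=\{x_0<x_1<\cdots\}$, and put $x^-=x\setminus\{x_0\}$. An \emph{array} on $M$ is a function on $[M]$ with countable range and Borel fibres. An array with finite range is constant on some $[N]$, by Galvin and Prikry~\cite{GP}. We refer to this as \emph{thinning}. For any array there are an infinite $N\subseteq M$ and a non-empty finite initial segment $s$ of $N$ such that the array is constant on the members of $[N]$ that begin with $s$. This holds because, in the Ellentuck topology, Borel sets have the Baire property and meagre sets are nowhere dense~\cite{Ellentuck}.

We need the minimal bad array lemma in a form with ranks. The proof is Simpson's~\cite{Simpson}. Let $\lto$ be a reflexive and transitive relation on a set $Q$. For $p,q\in Q$, let $x\mapsto\rho_x(p,q)$ be an array whose values are ordinals or $\infty$, and assume that
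\[
 \rho_x(p,q')\le\rho_x(p,q)\quad\text{whenever }q\lto q'.
\]
For an array $f$ into $Q$ put $\rho_f(x)=\rho_x(f(x),f(x^-))$, and call $f$ \emph{bad} if $\rho_f$ is never $\infty$. An array $g$ on a subset \emph{refines} $f$ if $f(x)\lto g(x)$ and $\rho_g(x)\le\rho_f(x)$ throughout its domain. It does so \emph{strictly} if all these inequalities are strict.

\begin{lemma}\label{l:mba}
Every bad array has a refinement that has no strict refinement.
\end{lemma}

\begin{proof}
Suppose not. We construct successive refinements $f_\xi$ on strictly decreasing infinite sets $M_\xi$ for all $\xi<\omega_1$, which is absurd.

Given $f_\xi$, take a strict refinement $g_\xi$ on a set $N_\xi$ with $M_\xi\setminus N_\xi$ infinite. We may assume that $\rho_{g_\xi}$ has a constant value $\alpha_\xi$ on the sets beginning with an initial segment $s_\xi$ of $N_\xi$. Put $M_{\xi+1}=N_\xi\cup(M_\xi\cap[0,\max s_\xi])$. Let $f_{\xi+1}$ agree with $g_\xi$ on $[N_\xi]$ and with $f_\xi$ elsewhere. By the assumption on $\rho$, this refines $f_\xi$. Moreover, its value changes only where the rank drops. So at a limit $\delta$ we can take the pointwise limit on $M_\delta=\bigcap_{\xi<\delta}M_\xi$, provided that this set is infinite.

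Suppose that $M_\delta\subseteq[0,m)$. Then for infinitely many $\xi<\delta$ the least element of $M_\xi\setminus[0,m)$ is missing from $M_{\xi+1}$. For these $\xi$ we have $s_\xi\subseteq[0,m)$, so infinitely many of them have the same $s_\xi$. If $\xi<\eta$ are two of those, then $N_\eta$ is a subset of $N_\xi$ beginning with $s_\xi$. Evaluating at $N_\eta$ gives $\alpha_\eta<\alpha_\xi$. This is an infinite descent of ordinals.
\end{proof}

The next lemma is a form of Nash-Williams' theorem on transfinite sequences~\cite{NW68}. Well-order the children of each node.

\begin{lemma}\label{l:children}
Let $f$ be an array of nodes and $x\mapsto R_x$ an array of relations between nodes. Suppose that no $R_x$ contains a strictly increasing map from the children of $f(x)$ to those of $f(x^-)$. Then there is an array $g$ on a subset such that $g(x)$ is always a child of $f(x)$ and $(g(x),g(x^-))\notin R_x$.
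\end{lemma}

\begin{proof}
Let $Q$ consist of the initial segments of the lists of children, where $\lto$ means passing to an initial segment. Let $\rho_x(p,q)$ be $\infty$ if $R_x$ contains a strictly increasing map from $p$ to $q$, and the order type of $p$ otherwise. Apply Lemma~\ref{l:mba} to the array of full lists to obtain an array $h$.

Let $g(x)$ be the first child at which the greedy construction of a map from $h(x)$ to $h(x^-)$ fails. The segments strictly before $g(x)$ form no bad array on any subset. So after thinning, the segment before $g(x)$ always maps into the segment before $g(x^-)$. If $(g(x),g(x^-))\in R_x$, this map would extend to $g(x)$, contrary to the failure of the greedy construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:avoid}]
It suffices to find an $r$ such that, for every such colouring of $F$ with the colours $0,\dots,r-1$, the model of some embedding misses a colour. Indeed, colours can be pulled back along a copy, so we can then eliminate one colour at a time while $r$ colours remain.

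Suppose that for each $r\ge1$ some colouring $\gamma_r$ has no such embedding. Call an edge \emph{$x$-forbidden} if $\gamma_{x_1}$ gives it the colour $x_0$. Define relations $\le_x^\alpha$ by recursion on the ordinal $\alpha$. Let $p\le_x^\alpha q$ if for every $\beta<\alpha$ there are
\begin{itemize}
\item a node $q'$ with $q\lto q'$ that introduces no $x$-forbidden edge,
\item a match $\iota$ from $p$ to $q'$, and
\item an injection $c\mapsto c'$ from the children of $p$ to those of $q'$ such that $\iota$ maps $S_c$ onto $S_{c'}$ in order and $c\le_x^\beta c'$.
\end{itemize}
Let $\rho_x(p,q)$ be the least $\alpha$ for which this fails, or $\infty$ if there is none. Lemma~\ref{l:mba} applies to $\rho$, since $\lto$ is transitive. The relations $\le_x^\alpha$ decrease with $\alpha$, so they stabilise. If the stable relation held between the root and itself, we could build upwards an embedding whose model has no $x$-forbidden edge. Hence the array that is constantly the root is bad.

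From now on we consider only bad arrays $f$ for which the level of $f(x)$, the \emph{width} $|S_{f(x)}|$ and the number of low vertices are constant. Thinning achieves this.

\smallskip\noindent\emph{Every such $f$ has a descent,} meaning a bad array $g$ on a subset with $g(x)$ a child of $f(x)$ and $\rho_g<\rho_f$. To see this, enumerate each part $V_t$, beginning with $S_t$. After thinning, the enumerations define a match from $f(x)$ to $f(x^-)$ for every $x$. We can also arrange that $f(x^-)$ never introduces an $x$-forbidden edge. Otherwise it would always do so on some $[N]$. But the edges introduced at a node carry boundedly many colours, whereas a fixed $x^-$ far out in $N$ can be preceded by as many values $x_0$ as we like.

Write $\rho_f(x)=\beta(x)+1$. Let $(c,c')\in R_x$ if the ordered sets $S_c$ and $S_{c'}$ occupy the same positions in the parts of their parents and $c\le_x^{\beta(x)}c'$. Apply Lemma~\ref{l:children}, and thin so that these positions are constant. Then $\rho_g(x)\le\beta(x)$, as required.

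\smallskip
Choose a bad array $f_0$ of greatest level and, subject to this, with the fewest low vertices. Call an array \emph{obtainable} from another if it arises by finitely many descents and refinements. Arrays obtainable from $f_0$ have the same level as $f_0$. Within one level, low vertices can only disappear as we move upwards, so these arrays also have the same low vertices.

We construct arrays $f_k$, obtainable from $f_0$, such that everything obtainable from $f_k$ has width at least $k$. If no array of width $k$ is obtainable from $f_k$, put $f_{k+1}=f_k$. Otherwise Lemma~\ref{l:mba} gives such an array $h$ with no strict refinement, and we let $f_{k+1}$ be a descent of $h$. If $g$ of width $k$ were obtainable from $f_{k+1}$, then all nodes $t$ between $h(x)$ and $g(x)$ would have $|S_t|\ge k$. So $g$ would strictly refine $h$, which is impossible.

Since the widths are bounded, this is a contradiction.
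\end{proof}

\section{Gadgets and recurrent pieces}\label{s:pieces}

For the rest of the paper, fix a connected graph $G$ of finite tree-width, a decomposition as in Lemma~\ref{l:td}, and a linkage for each linked pair. By a \emph{sibling set} we mean a set $\cC$ of children of one node, all with the same set $S_c=S$. We order $S$ arbitrarily and compare the members of $\cC$ through their boughs, which is a well-quasi-order by Theorem~\ref{t:thomas}. The \emph{piece} $G_\cC$ is the union of these boughs, rooted at $S$.

A piece inherits a decomposition, with a new root node whose part is $S$. Give the vertices of $S$ labels of their own, the new node level $0$, and all other nodes level $1$. We call this the \emph{flat grading}. Its crossing edges are the edges at roots, and its copies fix the roots.

Using Lemma~\ref{l:partition}, choose for each node $t$ successively finer partitions $\Pi_0(t),\Pi_1(t),\dots$ of its children into sibling sets, such that $\Pi_j(t)$ has at most $\aleph_j$ classes, each a singleton or $\aleph_j$-directed. Choose subtrees $T_0\subseteq T_1\subseteq\cdots$ containing the root, with $|T_j|\le\aleph_j$, such that
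\begin{itemize}
\item if $t\in T_j$ and $\{c\}\in\Pi_j(t)$, then $c\in T_j$;
\item all vertices on the linkage of a linked pair in $T_j$ are introduced in $T_j$.
\end{itemize}
If $|G|\le\aleph_n$, then $T_n=T$. Giving each node $t$ the least level $j$ with $t\in T_j$ then makes our decomposition graded. We call this the \emph{cardinal grading}.

Let $t\in T_0$. A \emph{gadget} at $t$ is a piece $G_{\cC\setminus T_0}$, where $\cC\in\Pi_0(t)$ is not a singleton. The set $\cC\setminus T_0$ is still $\aleph_0$-directed. The \emph{atoms} at $t$ are these gadgets and the boughs of the children of $t$ in $T_0$. There are countably many of them.

\begin{definition}[Recurrent piece]
A piece is \emph{recurrent} if it is one of the following.
\begin{enumerate}
\item[(a)] A bough $G_t$ for which there are pairwise linked nodes $t=t_0<t_1<\cdots$ in $T_0$ with $G_t\minor G_{t_i}$ for all $i$. Here the roots are matched along the \emph{lanes}, the paths and rays obtained by concatenating the linkages of consecutive nodes.
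\item[(b)] The union of a directed set of atoms at one node, all with the same roots. Here we regard each root as a trivial lane.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:expand}
The graph $G$ can be \emph{expanded} as a finite graph to which finitely many gadgets and recurrent pieces, its \emph{successors}, are attached at their roots, with disjoint interiors. So can every successor in turn. This can be done so that each vertex lies in the interiors of only finitely many of the pieces that arise.
\end{lemma}

\begin{proof}
To \emph{unfold} $t\in T_0$, put $V_t$ into the finite graph and use Lemma~\ref{l:partition} to split the atoms at $t$, for each root set, into finitely many singletons and directed sets. To expand $G$ or a piece of type (a), unfold its node, and then keep unfolding the nodes of all non-recurrent boughs that appear as singletons. To expand a piece of type (b), split off its first atom in a fixed enumeration. The remaining atoms are still directed, and they inherit the enumeration. If the first atom is a bough, unfold its node and continue as before.

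If the unfolding did not stop, K\H{o}nig's lemma would give a ray in $T_0$ along which no bough is recurrent. On a tail of this ray, the nodes attaining $\liminf|S_t|$ are pairwise linked. Theorem~\ref{t:thomas} gives an infinite increasing subsequence of their boughs, whose first member is recurrent, a contradiction. The last assertion holds since each atom of a piece of type (b) is eventually split off, and each vertex is introduced at finite height.
\end{proof}

A \emph{front} is a set $\cQ$ of recurrent pieces arising in the same round of these expansions. It is finite. We root $\bigcup\cQ$ at all roots of its members, and write $G\setminus\cQ$ for $G$ without their interiors.

Let $\cD$ be a $\mu$-directed subset of a sibling set. A subset $\cP$ of the same sibling set is \emph{large} for $\cD$ if every member of $\cD$ has at least $|\cD|$ upper bounds in $\cP$. Choosing distinct upper bounds recursively then shows that $G_\cD\minor G_\cP$. Moreover,
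\begin{equation}\label{e:large}
\text{a union of at most $\mu$ sets that are not large is not large.}
\end{equation}
Indeed, a common upper bound in $\cD$ of witnesses for these sets is a witness for their union.

\section{Threads}\label{s:threads}

Fix a graph $\Gamma$ with an end $\epsilon$. A model of a piece is \emph{closed} if, for some finite $X$, it has a submodel whose interior branch sets avoid $X\cup C(X)$. Otherwise it is \emph{open}. A closed model has a bounded submodel: the part of each root branch set outside $C(X)$ has finitely many components, and we keep only these and finitely many connecting paths.

\begin{definition}[Thread system]
Let $Q$ be a rooted graph and $H\subseteq\Gamma$. A \emph{thread system} for $Q$ in $H$ consists of disjoint \emph{threads} $R_1,\dots,R_m\subseteq H$, each an $\epsilon$-ray or a dominating vertex, and a surjection $\sigma$ from $\{1,\dots,m\}$ onto the roots, such that $H$ contains a \emph{split model beyond $X$} for every finite $X$.

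This is a model of a graph obtained from $Q$ by replacing each root $s$ with the vertices $i\in\sigma^{-1}(s)$ and distributing the edges at $s$ among them. It must lie in $C(X)$, apart from those threads that are vertices. Each $R_i$ must meet it, and do so first at a vertex $y_i$ in the branch set of $i$.
\end{definition}

\begin{lemma}\label{l:threads}
For each front $\cQ$ there is an $m_0\in\N$ with the following property. Let $H$ be a model of $\bigcup\cQ$ in which every member of $\cQ$ is open. Then $H$ contains a thread system for $\bigcup\cQ$ with at most $m_0$ threads. Moreover, $H$ has disjoint connected subgraphs $W_s\supseteq H(s)$, one for each root $s$, with $R_i\subseteq W_{\sigma(i)}$.
\end{lemma}

\begin{proof}
We may assume that the branch sets are trees. Let $W_s$ be the model of the union of the lanes starting at $s$.

We first show that each $P\in\cQ$ has, for each finite $X$, a \emph{far model} in $H$. In it, the branch set of a root whose lane ends in a vertex $u$ contains $H(u)$, and all vertices outside these trees $H(u)$ lie in $C(X)$.

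In case (a), the connected graph $H(I_{t_i})$ avoids $X$ for large $i$. It then lies in $C(X)$, as otherwise the lanes and a model of $P$ in $G_{t_i}$ would show that $P$ is closed. Composing $H$ with such a model for a still larger $i$ gives a far model.

In case (b), the interiors of all but finitely many atoms are modelled outside $X$. Each of these atoms has a submodel which, apart from the sets $H(s)$, lies in $C(X)$ or avoids $X\cup C(X)$. For a bough this holds by connectedness, and for a gadget by \eqref{e:large}. By directedness, one of the two kinds of atom includes infinitely many upper bounds for every atom. As $P$ is open, it is the first kind, which gives a far model.

Each infinite lane contributes one thread: a ray passing in order through its branch sets, starting outside all the trees $H(u)$. This is an $\epsilon$-ray, and for large $i$ it meets the far model first in the branch set of the right root.

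Now consider an edge at a root with a finite lane. In a far model, take the root branch set to be a tree extending $H(u)$, and follow it from the representing edge to $H(u)$. Call the vertex reached the \emph{foot} of the edge.

Let $Z$ be the set of vertices and ends of the finitely many trees $H(u)$. Deleting a finite set $E$ of edges divides $Z$ into finitely many \emph{sides}. These generate a compact topology on $Z$, since every consistent orientation of the edges of a tree points to a vertex or an end. Colour the root edges by the sides of their feet, and apply Theorem~\ref{t:avoid} to the flat gradings. This gives a number $r$, depending only on $\cQ$, such that for all $X$ and $E$ the members of $\cQ$ have far models whose feet lie in at most $r$ sides altogether.

By compactness of $Z^r$, there is a set $Z_0$ of at most $r$ points such that, for all $X$ and $E$, the feet can be confined to the sides meeting $Z_0$. Take $Z_0$ minimal. Then for $z\in Z_0$ and all large enough $X$ and $E$, the side of $z$ contains a foot, and so a vertex with a neighbour in $C(X)$. We can choose $E$ so that this side avoids $X\setminus\{z\}$. Hence $z$ is a dominating vertex or an end consisting of $\epsilon$-rays. Take these vertices, and disjoint rays from these ends, as the remaining threads.

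Given $X$, choose $E$ so that in addition the side of each $z\in Z_0$ meets no thread but its own. The branch set for $z$ is a minimal subtree of its side containing the feet in that side and a vertex of its thread, together with the paths leading to these feet. With the other branch sets of the far models, this is a split model beyond $X$. Every root has an edge, so every root receives a thread.
\end{proof}

\section{Pinned models}\label{s:pins}

In this section $|G|\le\aleph_n$, and crossing edges refer to the cardinal grading unless we say otherwise.

\begin{definition}[Pinned model]
A \emph{pinned model} of a gadget is a model whose vertices are divided into \emph{hubs}, \emph{pins} and \emph{private} vertices, with the following structure. Each branch set has an \emph{origin}. The hubs are the origins of the roots, and all other origins are private. Each edge $uv$ has a \emph{route}, which is a path between the two origins, within the two branch sets and the representing edge. Every route contains at most $n$ pins, and the route of a non-crossing edge consists of private vertices.
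\end{definition}

\begin{proposition}\label{p:pins}
To each model $M$ of a gadget we can assign a tuple $a(M)$ such that the following holds. Given countably many models $M_i$ of gadgets in $\Gamma$, and a countable set $U_0$ containing the tuples $a(M_i)$, there are pinned submodels $M_i^*$ with hubs $a(M_i)$ whose sets of private vertices are disjoint from each other and from $U_0$.
\end{proposition}

We need two lemmas. Let $\cD$ be $\mu$-directed, let $\cP$ be large for $\cD$, and let $M$ be a model of $G_\cP$. For each root $s$ take a vertex $a_s\in M(s)$. For each $t\in\cP$ take a path $P_{t,s}\subseteq M(s)$ from a vertex with a representing edge to $M(I_t)$ to the vertex $a_s$. For a vertex set $U$, let $\cP(U)$ consist of those $t$ for which $M(I_t)$ and all the paths $P_{t,s}-a_s$ avoid $U$. We call these data a \emph{$\mu$-supply} for $\cD$, with \emph{centres} $a_s$, if $\cP(U)$ is large whenever $|U|\le\mu$.

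\begin{lemma}\label{l:supply}
Any such data can be turned into a $\mu$-supply by shrinking $\cP$ and replacing the paths with initial segments that end in new centres.
\end{lemma}

\begin{proof}
By \eqref{e:large}, the paths $P_{t,s}$ have the same total length for all $t$ in a large set. Among all allowed modifications with $\cP$ large and constant total length, choose one minimising that length. Suppose that $\cP(U)$ is not large. At most $\mu$ of the disjoint graphs $M(I_t)$ meet $U$. So by \eqref{e:large}, some $u\in U$ and some root $s$ satisfy $u\in P_{t,s}-a_s$ for a large set of $t$. Replacing $a_s$ by $u$ and applying \eqref{e:large} again contradicts minimality.
\end{proof}

In a $\mu$-supply, call $z\in M(s)$ \emph{rich} if $z=a_s$ or if the following holds. For every $U$ with $|U|\le\mu$ there is a $t\in\cP$ with $M(I_t)\cap U=\emptyset$ such that $M(I_t\cup\{s\})$ contains a $z$--$a_s$ path with no inner vertex in $U$. By putting one vertex of $M(I_t)$ into $U$, we can always exclude any $\mu$ given members $t$.

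\begin{lemma}\label{l:core}
Every $\mu$-supply has a \emph{core}: a set $Y$ of at most $\mu$ rich vertices, including the centres, with the following property. For all $c\in\cD$ and $|U|\le\mu$, there is a model of $G_c$ rooted at the centres that avoids $U\setminus Y$. It lies in the sets $M(s)$ and at most $\mu$ graphs $M(I_t)$ avoiding $U$, and it uses $M(s)$ only for the root $s$.
\end{lemma}

\begin{proof}
Suppose not. Let $Y_0$ be the set of centres. Given $Y_i$, choose $c_i$ and $U_i$ for which it fails, and form $Y_{i+1}$ by adding the rich vertices of $U_i$. Choose $Y^*\supseteq Y_0\cup\bigcup_{i\in\N}U_i$ of size at most $\mu$ such that, for each non-rich $z\in Y^*\cap M(s)$, the set $Y^*$ includes a witness $U$ to this. Take an upper bound $t\in\cP(Y^*)$ of all the $c_i$.

For each edge $e$ of $G_t$ at a root $s$, follow a path in $M(s)$ from the representing edge towards $a_s$, and stop at its first vertex $z_e$ in $Y^*$. Going back along this path, through $M(I_t)$ and along $P_{t,s}$, we reach $a_s$ with no further vertex in $Y^*$. Hence $z_e$ is rich.

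Give $e$ the colour $i$ if $z_e\in Y_{i+1}\setminus Y_i$. Apply Theorem~\ref{t:avoid} to the flat grading of $G_t$, keeping only the first $r$ colours. We obtain a copy of $G_t$ missing some colour $i$, so none of its root edges has $z_e\in U_i\setminus Y_i$.

There are at most $\mu$ vertices $z_e$. By richness, join each to its centre by a path with no inner vertex in $Y^*$, using distinct members of $\cP\setminus\{t\}$. These paths, the paths leading to the $z_e$, and $M(I_t)$ contain a model of our copy. It is rooted at the centres and avoids $U_i\setminus Y_i$. As $G_{c_i}\minor G_t$, this contradicts the choice of $c_i$ and $U_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:pins}]
Use Lemma~\ref{l:supply} to turn $M$ into an $\aleph_0$-supply, and let $a(M)$ be its centres. We build all the $M_i^*$ simultaneously in stages $j=1,\dots,n$, starting from the hubs. Stage $j$ places the vertices and edges introduced at level $j$. Put $\mu=\aleph_{j-1}$.

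We maintain a set $U$ containing $U_0$ and all vertices used so far. Whenever we \emph{take} a member $t$ of a supply, that is, draw on $M(I_t)$, we also add one vertex of $M(I_t)$ to $U$, so that this member is never taken again. At the start of stage $j$ we have $|U|\le\mu$. In addition, for each relevant $t\in T_{j-1}$ and non-singleton $\cC\in\Pi_{j-1}(t)$, a $\mu$-supply for $\cC\setminus T_{j-1}$ is \emph{waiting}, with its centres already in the correct branch sets.

\smallskip\noindent\emph{Placing the pins.}
Choose a core for each waiting supply. Each vertex of such a core that is not yet in the model concerned becomes a pin. Using richness, join these pins to their centres, one after another, by paths whose inner vertices avoid $U$ and all these cores. The inner vertices become private. The supplies now become \emph{active}.

\smallskip\noindent\emph{The jobs.}
An active supply for $\cD$ creates a job for each $c\in\cD\cap T_j$. It also creates a job for each set $\cD'=\cC'\setminus T_j\subseteq\cD$, where $\cC'$ is a non-singleton class of $\Pi_j$. These are at most $\aleph_j$ jobs. Each job will add at most $\mu$ vertices to $U$ and activate at most $\mu$ supplies. So the usual bookkeeping performs all jobs in at most $\omega_j$ steps, with $|U|\le\mu$ before each step.

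In the job for $c$, take a model $H$ of $G_c$ from Lemma~\ref{l:core}. Let $T^c\subseteq T_j$ be the tree reached from $c$ through singleton classes of the partitions $\Pi_{j-1}$. It has at most $\mu$ nodes. For each non-singleton class of $\Pi_{j-1}(t)$ with $t\in T^c$, turn the corresponding part of $H$ into a $\mu$-supply and choose a core. Add to our model a subgraph of $H$ with at most $\mu$ vertices that contains the old centres, these new cores, and a model of the vertices and edges introduced in $T^c$. Choose it within the branch sets of the vertices in the parts of $T^c$, and connected in each of them. The new supplies become active. The old core is already in the model, so all newly added vertices lie outside $U$. We make them private.

In the job for $\cD'$, note that $\cP(U)$ is large for the $\aleph_j$-directed set $\cD'$. Apply Lemma~\ref{l:supply} to $\cP(U)$ and its paths to obtain an $\aleph_j$-supply for $\cD'$. Its centres are joined to the old centres by subpaths that otherwise avoid $U$. Add these subpaths, making the new vertices private. This supply waits for stage $j+1$.

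\smallskip\noindent\emph{Branch sets are disjoint.}
Within each $M_i$, we allot vertices to vertices of the gadget as follows. At the outset, $M_i(s)$ is allotted to the root $s$. A path to a pin is allotted to its root. In the job for $c$, the set $H(v)$ is allotted to $v$ for each $v$ in a part of $T^c$, and the rest of $H$ forms the members of the new supplies.

By induction, the root branch sets of every supply are allotted to the correct vertices. Also, any two untaken members are equal or disjoint, and they contain no allotted vertex. Only vertices of untaken members are ever newly allotted, so no allotment changes. Every vertex is used only for the vertex to which it is allotted. Hence $M_i^*$ is a submodel of $M_i$. It is complete after stage $n$, since $T_n=T$.

\smallskip\noindent\emph{Counting pins.}
A pin of stage $j$ is joined through private vertices to a vertex added before that stage. Every other vertex added to an existing branch set is joined through private vertices to one added earlier. So after stage $j$, each vertex is joined to its origin by a path with at most $j$ pins. At that time, branch sets of level $j$ are entirely private. An edge introduced at level $j$ has an end of level $j$, so it can be given its route then.
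\end{proof}

\begin{corollary}\label{c:finite}
For every gadget there is an $r\in\N$ with the following property. Given a model $M$ of it and finitely many disjoint finite sets avoiding $a(M)$, some submodel rooted at $a(M)$ meets fewer than $r$ of these sets.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{p:pins} with these sets in $U_0$, and colour each crossing edge by the sets containing a pin of its route. Apply Theorem~\ref{t:avoid} to the gadget with the cardinal grading, its roots having labels of their own. The routes of the edges of the resulting copy form the submodel.
\end{proof}

\section{The inductive argument}\label{s:induction}

Suppose that $kG\minor\Gamma$ for all $k\in\N$ but $\aleph_0G\not\minor\Gamma$, and take $\epsilon$ from Lemma~\ref{l:conc}. If only finitely many vertices dominate $\epsilon$, we delete them. We then reach a contradiction in Section~\ref{s:undom}, with no assumption on $|G|$. If infinitely many vertices dominate $\epsilon$, then $\Gamma$ contains a subdivided $K_{\aleph_0}$. For $|G|<\aleph_\omega$ we reach a contradiction in Section~\ref{s:dom}. Together these prove Theorems~\ref{t:main} and~\ref{t:hosts}.

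\subsection{The undominated case}\label{s:undom}

Assume that no vertex dominates $\epsilon$. Then all threads are rays.

\begin{lemma}\label{l:closed}
Every model $H$ of a gadget is closed.
\end{lemma}

\begin{proof}
For each vertex $v$ fix a finite set $X_v$ with $v\notin X_v\cup C(X_v)$. Let $Y$ be a countable set that contains an $\epsilon$-ray and includes $X_v$ for each $v\in Y$. No vertex $y$ lies in $C(X)$ for all finite $X\subseteq Y$: a shortest path from $y$ to $Y$ would end in a vertex $v\in C(X_v)$.

All but countably many of the connected graphs $H(I_c)$ avoid $Y$. Each of those avoids $C(X)$ for some finite $X\subseteq Y$. By \eqref{e:large}, one $X$ serves a large set of them.
\end{proof}

Some $C(X_0)$ contains no bounded model of $G$, for otherwise we could choose infinitely many disjoint ones recursively.

A \emph{start} of \emph{type} $(\cQ,\sigma)$ consists of a bounded model $K$ of $G\setminus\cQ$, its \emph{head}, and a bundle $R_1,\dots,R_m$. Here $R_i$ meets $K$ exactly in its first vertex, which lies in $K(\sigma(i))$. We regard a start as a connected subgraph of $\Gamma$. It is \emph{live} if it lies in a connected subgraph of $C(X_0)$, its \emph{carrier}, in which its rays form a thread system for $\bigcup\cQ$. By the choice of $X_0$, a live start has at least one ray. So among live starts with disjoint carriers, all but $|X|$ have their carriers in $C(X)$.

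Every model $H\subseteq C(X_0)$ of $G$ carries a live start. Let $\cQ$ consist of the open successors of $G$. Take bounded submodels of the gadgets and closed successors and a finite model of the finite graph in the expansion, and join them up by finitely many paths within branch sets. Take threads from Lemma~\ref{l:threads}, and attach tails of them by paths in the graphs $W_s$. Only finitely many types can arise.

Now take a live start and a finite set $X$ with $K\cap C(X)=\emptyset$. The head $K$, a split model beyond $X$, and the initial segments $R_iy_i$ form a model of $G$. Apply the same construction to the expansions of the members of $\cQ$ in this model, retaining $K$ and the segments. We obtain a live start in the same carrier, which we call an \emph{advance beyond $X$}. Its front consists of successors of members of $\cQ$, and again there are finitely many possible types. We may take its rays, and the new part of its head, inside the split model.

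Fix a type with $m$ rays, and let $k\in\N$. A class $\mathfrak c$ of bundles of length $km$ is \emph{generic} if there are arbitrarily long sequences of live starts of this type, with disjoint carriers, such that the rays of any $k$ of them, listed in order, form a bundle in $\mathfrak c$. A \emph{configuration} of size $k$ is a list of $k$ disjoint starts of one type whose rays form a bundle in a generic class. By Lemma~\ref{l:conc} and the pigeonhole principle, the empty list is a configuration for some type.

\begin{lemma}\label{l:extend}
Every configuration can be extended to one of the same size whose front belongs to the next round, with each new branch set containing the old one.
\end{lemma}

\begin{proof}
Given $N$, take a long sequence witnessing that the class is generic. For each large finite $X$, advance all its members beyond $X$. By Ramsey's theorem, $N$ of these advances have a common type, and the rays of any $k$ of them lie in a common class. The same $N$ members, type and class occur for a cofinal family of sets $X$. The same type and class occur for infinitely many $N$, so this class is generic.

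Pick $k$ of the members for one such $N\ge k$. Reroute the rays of the configuration onto their rays, after a set that keeps the rerouting away from the heads of the configuration. Choose $X$ in the cofinal family so that $C(X)$ avoids these heads, and so that $X$ contains the initial segments of both the rerouted rays and their targets up to where they merge.

In the $k$ advances beyond $X$, replace the old heads and the segments $R_iy_i$ by the heads of the configuration and the rerouted rays up to $y_i$. The split models lie in disjoint carriers and are attached only at the vertices $y_i$. So we obtain $k$ disjoint starts, whose rays are those of the advances.
\end{proof}

The next proof adapts the strong linking lemma of~\cite{I} and the transition boxes of~\cite{III}.

\begin{lemma}\label{l:add}
For every configuration of size $k$ there is one of size $k+1$, of the same type, that includes the same $k$ heads.
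\end{lemma}

\begin{proof}
We may assume that $k\ge1$. Let $A$ be the bundle of the configuration, let $\mathfrak c$ be its class, and put $p=km$. Fix a bundle $D$ of length $2p$. For each ordered $p$-tuple from $D$ that lies in $\mathfrak c$, fix a rerouting of $A$ onto it that stays away from the $k$ heads.

Choose a finite set $Y$ such that $C(Y)$ avoids these heads and $Y$ contains all these reroutings up to where they merge with $D$. Enlarge $Y$ so that it satisfies Lemma~\ref{l:classes} for every $p$-tuple from $D$, and meets each ray of $D$ in an initial segment.

Take a long sequence of starts in $C(Y)$ witnessing that $\mathfrak c$ is generic. By Ramsey's theorem and the pigeonhole principle, we may assume that the rays of any $k+1$ of its members lie in one generic class $\mathfrak c'$. We may also assume the following.
\begin{itemize}
\item[$(*)$] If two members lie on the same side of a member $H$ in the sequence, then for each $i$ their $i$th rays are joined by infinitely many disjoint paths avoiding the rays of $H$.
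\end{itemize}
Indeed, by Ramsey's theorem we may assume that, for each $i$ and each side, this holds for all triples or for none. Suppose it holds for none. Form the ray graph of all the rays of the sequence, in which two rays are adjacent if infinitely many disjoint paths join them and avoid the other rays. This graph is connected, so take a spanning tree.

Mark the $i$th rays of $m^2+2$ members lying on the given side of two members $H$ and $H'$. The tree path between any two marked rays contains a ray of $H$ and a ray of $H'$. Root the tree at a marked ray. For each other marked ray, record the first ray of $H$ and the first ray of $H'$ on its way to the root. Two marked rays have the same record. They are joined through whichever recorded ray is further from the root, and this path misses one of $H$ and $H'$. This contradiction proves $(*)$.

Starting after $Y$, reroute $D$ successively onto rays from $2p$ disjoint groups of members. This gives $2p$ disjoint paths in $C(Y)$, starting where the rays of $D$ leave $Y$, each of which meets at least $2p$ members. Shorten them so that each meets exactly $2p$ members. Let $H$ be a member met by none of them, with at least $k$ members on either side. By symmetry, assume that $p$ of the paths each meet at least $p$ members before $H$. Let $B$ be the bundle of the first $k$ members.

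Build a finite graph $\Omega\subseteq C(Y)-H$ as follows. Include those $p$ paths. For every member $E$ before $H$ that they meet, and every ray $B_l$, include $p$ disjoint paths from $E$ to $B_l$. These exist by $(*)$, since the head of $H$ is bounded. Include a connected subgraph of $E$ containing all vertices of $E$ chosen so far. Finally, include each $B_l$ up to a vertex $b_l$ beyond all chosen vertices.

Any set of fewer than $p$ vertices misses one of the $p$ paths, one of the members $E$ that this path meets, one of the rays $B_l$, and one of the chosen paths from $E$ to $B_l$. By Menger's theorem, $\Omega$ therefore contains $p$ disjoint paths from the first vertices of our $p$ paths to the vertices $b_l$.

Thus some ordered $p$-tuple from $D$ has a rerouting after $Y$ onto $B$ that avoids $H$. By the choice of $Y$, this tuple lies in $\mathfrak c$, so we can precede this rerouting by one of those fixed at the outset. The $k$ heads with the resulting rays, followed by $H$, form a configuration of class $\mathfrak c'$.
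\end{proof}

Apply Lemmas~\ref{l:add} and~\ref{l:extend} alternately. By Lemma~\ref{l:expand}, each increasing sequence of heads has a model of $G$ as its union. These infinitely many models are disjoint, a contradiction.

\subsection{The infinitely dominated case}\label{s:dom}

Assume that $|G|\le\aleph_n$ and that infinitely many vertices dominate $\epsilon$. Any two of them are joined by a path whose inner vertices lie in any prescribed $C(X)$. Hence any finitely many of them are the first vertices of disjoint $\epsilon$-rays that otherwise lie in $C(X)$ and contain infinitely many dominating vertices each.

Let $P$ be $G$ or a recurrent piece from Lemma~\ref{l:expand}. Call $P$ \emph{available} if every $C(X)$ contains arbitrarily many disjoint models of $P$ rooted at dominating vertices. Thus $G$ is available. For each available $P$, the pigeonhole principle gives a set $\cQ(P)$ of successors such that these models can always be chosen with exactly the successors in $\cQ(P)$ open.

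\begin{lemma}
Every $P'\in\cQ(P)$ is available.
\end{lemma}

\begin{proof}
Take $N$ disjoint open models of $P'$ in $C(X)$, with thread systems. For each thread that is a ray, choose a new dominating vertex in $C(X)$. Join all pairs among the new vertices and the threads that are vertices by internally disjoint paths in $C(X)$. Start disjoint $\epsilon$-rays at the new vertices, otherwise avoiding these paths. Reroute them onto the ray threads, in some order, after $X$ and these paths.

Now each thread is reached from a dominating vertex of its own. Choose split models beyond all the finite paths involved. Add the rerouted rays up to the vertices $y_i$, and those connecting paths whose ends belong to the same root of the same model.
\end{proof}

Let $\mathcal A$ be the countable set generated from $G$ by passing from $P$ to the members of $\cQ(P)$. For $P\in\mathcal A$, form $P^-$ from $P$ by deleting the interior of each member of $\cQ(P)$ and making its roots pairwise adjacent. Then $P^-$ is connected. Its \emph{terminals} are the roots of $P$ and of the members of $\cQ(P)$. The graphs $P^-$ cover $G$, and a vertex lying in two of them is a terminal of both.

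An \emph{object} of type $P$ is a model of $P^-$ with a \emph{marked} dominating vertex in the branch set of each terminal. We require it to be the union of models $M$ of the gadgets in the expansion of $P$ and a bounded model of the rest of $P^-$. This bounded model, the \emph{body}, must contain the marked vertices and the tuples $a(M)$.

\begin{lemma}\label{l:objects}
Let $P\in\mathcal A$ and $N\in\N$, and let $D\subseteq X$ be finite, where $D$ consists of dominating vertices. Then $C(X)$ contains $N$ disjoint objects of type $P$. Moreover, each of their marked vertices can be joined to each vertex of $D$ by a \emph{connector}: these are internally disjoint paths whose inner vertices lie in $C(X)$ and avoid the objects.
\end{lemma}

\begin{proof}
Take $N$ disjoint models as in the definition of $\cQ(P)$. In each, form a bounded body from the finite graph of the expansion, bounded submodels of the closed successors, the dominating vertices at the roots, and the tuples $a(M)$. For every other terminal $s$, take one thread from Lemma~\ref{l:threads} and attach it, or a tail of it, within $W_s$.

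Reroute the attached rays onto rays containing infinitely many dominating vertices, and stop each at such a vertex. Doing this after larger and larger finite sets gives as many alternatives as we like. We can arrange that the finite sets of vertices they use after leaving the threads are pairwise disjoint and avoid the bodies. There are finitely many gadget models, so by Corollary~\ref{c:finite} they have submodels that all avoid one of these sets. Adopt that alternative and these submodels, and add paths to the new tuples $a(M)$ to the bodies.

Every terminal now has a marked vertex. It remains to find the connectors, and paths between marked vertices to supply the added edges of $P^-$. There are arbitrarily many complete systems of such paths, with disjoint sets of inner vertices in $C(X)$ that avoid the bodies. Apply Corollary~\ref{c:finite} in the same way once more.
\end{proof}

Use Lemma~\ref{l:objects} to choose an infinite sequence of \emph{layers} $L$. Each consists of $N$ disjoint objects of a type $P$, with connectors to all marked vertices of earlier layers, and every pair $(P,N)$ with $N\ge1$ occurs infinitely often. Let $K_L$ be the union of the bodies in $L$ and the inner vertices of its connectors. Choose a finite $X_L$ with $K_L\cap C(X_L)=\emptyset$, and take all later layers, including their sets $K_{L'}$, inside $C(X_L)$.

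Apply Proposition~\ref{p:pins} to all gadget models in all layers, where $U_0$ consists of the sets $X_L$ and the hubs. A \emph{cell} is a vertex of $U_0$ or a component of $\Gamma-U_0$. A component meeting $K_L$ avoids $C(X_L)$. Hence each cell meets at most one of the sets $K_L$.

Let $F$ be the disjoint union of graphs $P^-$, one for each object, with the terminals labelled. We give $F$ a graded decomposition. Its root has level $-2$, and has one child of level $-1$ for each layer. All these nodes have empty parts. Above the node of a layer we put the decompositions that its graphs $P^-$ inherit from $G$, with the cardinal grading. The required linkages exist, since a passage through a deleted interior can be replaced by an added edge between vertices of level $0$.

A copy of $F$ maps distinct layers into distinct layers, and distinct components into distinct components. Suppose that it maps a component $P^-$ into the component belonging to some object. The body of that object, together with the routes of the gadget edges used, is the \emph{realisation} of this component. It contains a model of $P^-$ in which the branch set of each terminal has a marked vertex.

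The \emph{sentinels} of a crossing gadget edge are the pins on its route and the neighbours on the route of its pins and hub. There are at most $3n+1$ of them. We claim that
\begin{itemize}
\item[$(**)$] each vertex of a realisation outside the body lies in the same cell as a sentinel of an edge used.
\end{itemize}
Indeed, the image of $P^-$ is connected and contains a vertex of level $0$. So we can walk from the given vertex to a hub along routes in its gadget. The first vertex of $U_0$ on this walk is not private, so it is a pin or a hub. Either it is the given vertex, which is then a sentinel, or its predecessor is a sentinel in the required cell.

\begin{lemma}\label{l:step}
For every copy $\varphi$ of $F$ and every $P\in\mathcal A$ there are a realisation $O$ of $P^-$, contained in a realisation of a component under $\varphi$, and a copy $\psi\subseteq\varphi$ with the following properties. The copy $\psi$ uses only layers later than that of $O$. Moreover, $O$ avoids all realisations under $\psi$, and the sets $K_L$ of all layers that $\psi$ uses.
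\end{lemma}

\begin{proof}
Take $r$ from Theorem~\ref{t:avoid} for $F$ and $d=n$. A layer of $F$ with $r$ components $P^-$ has disjoint realisations $O^1,\dots,O^r$ under $\varphi$, all in one layer $L$. Every kind of layer occurs infinitely often, so $\varphi$ contains a copy that uses only layers after $L$. Give a crossing edge of this copy the colour $a$ if a pin of its route lies in $O^a$. By Theorem~\ref{t:avoid}, there are an index $a$ and a smaller copy $\varphi'$ whose routes have no pin in $O^a$.

Take $r'$ from Theorem~\ref{t:avoid} for $P^-$ and $d=6n+2$. Inside $\varphi'$ find copies $\psi_1,\dots,\psi_{r'}$ that use disjoint sets of layers. Give a crossing edge used by $O^a$ the colour $b$ if, for some layer $L'$ used by $\psi_b$, one of its sentinels is private in a gadget of $L'$ or lies in a cell meeting $K_{L'}$. Each sentinel contributes at most two colours. Pulling the colours back to $P^-$ and applying Theorem~\ref{t:avoid}, we obtain a realisation $O\subseteq O^a$ that misses some colour $b$. Put $\psi=\psi_b$.

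The body of $O$ lies in $K_L$, so it avoids all later layers. By $(**)$, the rest of $O$ avoids $K_{L'}$ for every layer $L'$ used by $\psi$. A remaining common vertex would lie on routes of both $O$ and $\psi$, and would not be a hub. It is not a pin for $\psi$, since it lies in $O^a$. So it is private for $\psi$, and therefore a pin for $O$. But then $O$ has an edge of colour $b$, a contradiction.
\end{proof}

Starting from the identity copy, apply Lemma~\ref{l:step} repeatedly, requesting every $P\in\mathcal A$ infinitely often. We obtain pairwise disjoint realisations in distinct layers, infinitely many for each $P^-$. All of them avoid the inner vertices of the connectors of these layers.

Distribute the realisations into infinitely many groups, each containing one for every $P\in\mathcal A$. Within a group, use connectors to join the marked vertices that represent the same vertex of $G$. Each group becomes a model of $G$, and these models are disjoint. This is the required contradiction. \qed

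\section{Outlook: beyond $\aleph_\omega$}\label{s:outlook}

The bound on $|G|$ enters through the finiteness of the cardinal grading, which is used twice. It bounds the number of pins on a route. It also lets the proof of Theorem~\ref{t:avoid} stay within one level, where linkages use no crossing edge.

With infinitely many levels, a self-minor may have to skip levels. The pins needed for such a skip can depend on both of its ends. Our method would therefore seem to require a version of Theorem~\ref{t:avoid} for colourings of pairs of nodes, and we do not know whether one holds.

\begin{question}
Is every connected graph of finite tree-width with at least $\aleph_\omega$ vertices ubiquitous?
\end{question}

By Section~\ref{s:undom}, the minors in any counterexample must accumulate at an end with infinitely many dominating vertices.

\end{document}
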